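\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Faber-Krahn large sieve principles]{Faber-Krahn large sieve principles for
modulation and polyanalytic Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest fraction of the $L^p$-mass of a short-time Fourier transform
that can lie on a set meeting each disc of radius $R$ in measure at most $\rho$.
For the Gaussian window and any $c<1$, we bound it by
$(1-e^{-p\rho/2})/(1-e^{-cp\pi R^2/2})$ whenever $\rho/R^2$ is below a constant
depending only on $c$. This sharpens the planar large sieve of Abreu and Speckbacher
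and contains the Faber-Krahn inequality of Nicola and Tilli. The numerator is
optimal, and for $p<2$ so is the exponential rate. The limiting threshold for
$L^1$-recovery turns out to be $\rho=2\log 2$. We also estimate the optimal constant
from both sides for all $\rho<\pi R^2$, and find its exact order of approach to $1$
as $\rho\to\pi R^2$. The latter is dictated by the hexagonal covering of the plane,
and extends to all Hermite windows when $R$ is large.
\end{abstract}
\maketitle

\section{Introduction}

A large sieve inequality limits the share of its norm that a function can place on a
set which is thin at some scale. The classical case is that of trigonometric
polynomials sampled at separated points \cite{Mo}. Donoho and Logan \cite{DL} proved
such inequalities for band-limited signals. Their motivation was recovery: noise
supported on a set which never carries half of the $L^1$-norm can be removed exactly
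by convex optimization.

Abreu and Speckbacher \cite{AS} moved this question to the time-frequency plane. Let
$V_{h_r}$ be the short-time Fourier transform (STFT) whose window is the $r$th Hermite
function, and $M^p$ the modulation space. The \emph{maximum Nyquist density} and the
\emph{concentration} of a measurable set $\Delta\subset\C$ are
\[
\rho(\Delta,R):=\sup_{z\in\C}|\Delta\cap D(z,R)|,\qquad
\delta_{r,p}(\Delta):=\sup_{0\ne f\in M^p}
\frac{\|V_{h_r}f\cdot\chi_\Delta\|_p^p}{\|V_{h_r}f\|_p^p}.
\]
The best possible large sieve constant is therefore
\[
\Lambda_{r,p}(\rho,R):=\sup\{\delta_{r,p}(\Delta):\ \rho(\Delta,R)\le\rho\},
\qquad 0<\rho<\pi R^2 .
\]
For the Gaussian window we omit the index $r=0$ and allow $0<p<\infty$. For $r\ge1$
we assume $1\le p<\infty$. Throughout, $\theta:=\rho/(\pi R^2)$ and $\gamma:=1-\theta$.

With $L_r$ the Laguerre polynomial, the main theorem of \cite{AS} gives, for
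$1\le p\le2$,\footnote{The preprint of August 2018 states \eqref{AS} for all $p\ge1$.
For $p>2$, $r=0$ and large $R$ this fails, by the equality case of \eqref{FK} for a
small disc.}
\begin{equation}\label{AS}
\Lambda_{r,p}(\rho,R)\le\frac{\rho}{C_r(R)},\qquad
C_r(R)=\int_0^{\pi R^2}L_r(t)^2e^{-t}\,dt<1 .
\end{equation}
The method has since been adapted to wavelets \cite{ASw} and to operators \cite{ASS}.
For the Gaussian, subharmonicity yields (compare \cite{Kn})
\begin{equation}\label{lin}
\Lambda_p(\rho,R)\le\frac{p\rho/2}{1-e^{-p\pi R^2/2}} .
\end{equation}
These bounds are linear in $\rho$. They say nothing once $\rho\ge1$, respectively
$\rho\ge2/p$, however large $R$ may be.

Two other developments bear on the problem. Nicola and Tilli \cite{NT} settled a
conjecture from \cite{AS} by proving the Faber-Krahn inequality
\begin{equation}\label{FK}
\delta_p(\Delta)\le1-e^{-p|\Delta|/2},
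\end{equation}
with equality for discs; see \cite[Section 5]{KNOT} for all $p>0$, and also
\cite{Fr}. This is void for sets of infinite measure, which are the natural objects of
a sieve. Jaming and Speckbacher \cite{JS} bounded $1-\Lambda_{r,p}$ from below by a
power of $\gamma$, with an unspecified numerical factor in the exponent.

One would like a single inequality containing \eqref{lin} and \eqref{FK}, namely
\eqref{main} below with $c=1$. Our main result gives it for sparse sets and every $c<1$.

\begin{main}
For each $0<c<1$ there is $\theta_c>0$ such that, for all $0<p<\infty$, all $R>0$ and
all measurable $\Delta$ with $\rho(\Delta,R)\le\theta_c\pi R^2$,
\begin{equation}\label{main}
\|V_{h_0}f\cdot\chi_\Delta\|_p^p\le
\frac{1-e^{-p\rho(\Delta,R)/2}}{1-e^{-cp\pi R^2/2}}\,\|V_{h_0}f\|_p^p,
\qquad f\in M^p .
\end{equation}
For some absolute constant $c>0$, \eqref{main} holds with no restriction on $\Delta$.
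\end{main}

Letting $R\to\infty$ recovers \eqref{FK}. For $p<2$, which includes the case used in
signal recovery, the error term has the correct exponential rate as well:
\begin{equation}\label{two}
\Lambda_p(\rho,R)=(1-e^{-p\rho/2})\big(1+e^{-(1+o(1))p\pi R^2/2}\big),
\qquad R\to\infty,\ \theta\to0 .
\end{equation}
Beyond sparse sets, we prove an explicit bound which is nontrivial for every
$\rho<\pi R^2$ (Proposition \ref{tilt}), and the following two estimates
(Theorems \ref{whole} and \ref{hex}):
\begin{equation}\label{others}
\log\frac1{1-\Lambda_p(\rho,R)}\asymp_p(1+R^2)\log\frac1\gamma,\qquad
1-\Lambda_p(\rho,R)\asymp_{p,R}
\gamma^{\,1+\frac p2\lfloor\frac{3\sqrt3}{2}R^2\rfloor}.
\end{equation}
The second one \emph{disproves} the unrestricted form of \eqref{main} with $c=1$ for
every $p$ and every $R^2\ge2/(3\sqrt3)$, since that form would give
$1-\Lambda_p\gtrsim\gamma$.

Our starting point is the level set method of \cite{NT,KNOT}. It needs compact
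superlevel sets, and these are not available inside a disc. We show that the method
survives when a superlevel set reaches the boundary. This produces a nonlinear
substitute for the local reproducing formula of \cite{AS}, which can be integrated
over $\Delta$ without loss by ordering points according to the size of the transform.

Section 2 fixes notation, and Section 3 contains the proof of \eqref{main}. Section 4
treats optimality and recovery. Section 5 is devoted to general Hermite windows, and
Section 6 lists what remains open.

\section{Preliminaries}

\subsection{The short-time Fourier transform and Hermite windows}
The facts in this subsection can be found in \cite{Gr,AG}. The STFT is
$V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi i\xi t}dt$. For entire $F$ put
\[
W_rF(z):=(\pi^rr!)^{-1/2}e^{-\pi|z|^2/2}(\partial-\pi\bar z)^rF(z).
\]
If $F$ is the Bargmann transform of $f$, then $|V_{h_r}f(x,-\xi)|=|W_rF(x+i\xi)|$, and
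$M^p$ corresponds to the entire functions with $W_0F\in L^p(\C)$. All our results are
thus also statements about true polyanalytic Fock spaces. Replacing $F$ by
$e^{-\pi\bar az-\pi|a|^2/2}F(z+a)$ replaces every $|W_rF|$ by $|W_rF(\cdot+a)|$.

For $p\ge1$ one has $\|W_rF\|_p\asymp\|W_0F\|_p$. Moreover, there is a projection $P$
of $L^p(\C)$ onto $V_{h_r}(M^p)$ whose integral kernel satisfies
\begin{equation}\label{kernel}
|K(z,w)|=|L_r(\pi|z-w|^2)|\,e^{-\pi|z-w|^2/2}.
\end{equation}

\subsection{Reduced units}
We write $\nabla^2$ for the Laplacian and $\ell$ for length. Let $\U$ consist of the
functions $u=|G|^qe^{-\pi|z|^2}$ with $q>0$ and $G\not\equiv0$ entire. This class is
invariant under translations, positive multiples, and the maps
$u\mapsto u(\sqrt\sigma\,\cdot)^{1/\sigma}$. If $u\in\U$ and $v=\log u$, then
$v+\pi|z|^2$ is subharmonic. Off a discrete set, $v$ is real-analytic and
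$\nabla^2v=-4\pi$. In particular, the level sets of $u$ are null sets. The sub-mean
value property gives
\begin{equation}\label{mean}
u(x)\le\frac1{1-e^{-\pi t^2}}\int_{D(x,t)}u,\qquad x\in\C,\ t>0 .
\end{equation}

The function $u(z)=|W_0F(\sqrt{2/p}\,z)|^p$ lies in $\U$. So, to bound $\Lambda_p$, it
suffices to bound $\int_\Delta u$ for $u\in\U$ with $\int u=1$, in terms of $\rho$ and
$S:=\pi R^2$, and then to replace $\rho,S$ by $p\rho/2$, $pS/2$. We call this working
in \emph{reduced units}; $\theta$ and $\gamma$ are unaffected. For instance,
integrating \eqref{mean} over $\Delta$ with $t=R$ proves \eqref{lin}.

\section{Local inequalities and maximum Nyquist density estimates}

\subsection{Growth of superlevel sets in a disc}

\begin{lemma}\label{growth}
Given $0<\eta<1$ and $M\ge1$, there is $\eps_0>0$ with the following property. Let $D$
be a disc of area $\sigma$ centered at $0$. Let $u\in\U$ and $v=\log u$ satisfy
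$v(0)=0$ and $v\le M\sigma$ on $D$, and put $m(t)=|D\cap\{v>-t\}|$. If
$0\le T\le(1-\eta)\sigma$ and $m(t)\le t+\eps_0\sigma$ on $[0,T]$, then
\[
m(t)\ge m(0)+t,\qquad 0\le t\le T .
\]
\end{lemma}

\begin{proof}
By scaling, assume $\sigma=1$. By the coarea formula and Sard's theorem, it is enough
to prove that $\int_{D\cap\{v=-a\}}|\nabla v|^{-1}d\ell\ge1$ whenever $0<a\le T$ and
$-a$ is a regular value. Suppose that no $\eps_0$ works. We obtain functions $v_n$ and
regular values $-a_n$, with $0<a_n\le1-\eta$, such that $m_n(t)\le t+1/n$ on $[0,a_n]$
and
\begin{equation}\label{J}
\int_{\Gamma_n}|\nabla v_n|^{-1}d\ell<1,\qquad \Gamma_n:=D\cap\{v_n=-a_n\}.
\end{equation}
Put $A_n=D\cap\{v_n>-a_n\}$. The subharmonic functions $v_n+\pi|z|^2$ are uniformly
bounded above and vanish at $0$. Along a subsequence they converge in
$L^1_{\rm loc}(D)$ and a.e.\ to a subharmonic $\psi$ with $\psi(0)\ge0$
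\cite[Section 3.2]{Ho}, and $a_n\to a\in[0,1-\eta]$. Let $V=\psi-\pi|z|^2$. Fatou's
lemma gives
\begin{equation}\label{fatou}
|\{V>-t\}|\le t,\qquad 0\le t\le a .
\end{equation}
Let $B$ be the centered disc of area $a$, which is empty if $a=0$.

\emph{Step 1: the limit.} For $\lambda>0$, \eqref{fatou} and the layer cake formula give
\[
\int_De^{\lambda V}\le\int_De^{-\lambda\pi|z|^2}+e^{-\lambda a}.
\]
Since the circular means of $\psi$ are nonnegative, it follows that
\[
\int_D(e^{\lambda\psi}-1-\lambda\psi)\,e^{-\lambda\pi|z|^2}\le e^{-\lambda a}.
\]
The integrand is nonnegative, so $\int_B(e^{\lambda\psi}-1-\lambda\psi)\le1$. Letting
$\lambda\to\infty$ shows that $\psi=0$ a.e.\ on $B$. Then \eqref{fatou} forces
$V\le-a$ a.e.\ outside $B$. Hence $w_n:=(v_n+a_n)_+$ converges boundedly a.e.\ to
$(a-\pi|z|^2)_+$. Almost every point of $B$ eventually lies in $A_n$, and
$|A_n|\le a+o(1)$, so also $\chi_{A_n}\to\chi_B$ in $L^1(D)$.

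\emph{Step 2: $\Gamma_n$ is short.} Fix centered discs
$B\Subset B'\Subset B''\Subset D$, and $\kappa\in C_c^\infty(D)$ with $0\le\kappa\le1$
and $\kappa=1$ on $B''$. By Green's formula and Step 1,
\[
\int_{\Gamma_n}\kappa|\nabla v_n|\,d\ell
=4\pi\int_{A_n}\kappa+\int w_n\nabla^2\kappa\le4\pi a+o(1).
\]
With \eqref{J} and the Cauchy-Schwarz inequality, this yields
\begin{equation}\label{short}
\limsup_{n}\ell(\Gamma_n\cap B'')\le\sqrt{4\pi a}.
\end{equation}

\emph{Step 3: $\Gamma_n$ is long.} Let $O$ be the component of $A_n$ containing $0$.
If $O\Subset D$, then $\int_{\partial O}|\nabla v_n|\,d\ell=4\pi|O|$, and \eqref{J}
gives $\ell(\partial O)^2<4\pi|O|$, against the isoperimetric inequality. Thus every
centered circle in $D$ meets $A_n$, and it meets $\Gamma_n$ unless it is contained in
$A_n$. As $|A_n\setminus B'|\to0$, the circles in $B''\setminus B'$ which are contained
in $A_n$ have radii in a set of measure $o(1)$. Therefore
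$\liminf\ell(\Gamma_n\cap(B''\setminus B'))$ is at least the width of this annulus.
By lower semicontinuity of the perimeter,
$\liminf\ell(\Gamma_n\cap B')\ge\sqrt{4\pi a}$. The sum of these two bounds
contradicts \eqref{short}.
\end{proof}

\subsection{A local inequality}
We work in reduced units. Fix $0<\eta<1/2$, $u\in\U$, and $\Delta$ with
$\rho(\Delta,R)\le\rho$. Set $R_1=\eta R$, $R_2=(1-\eta)R$, and
\begin{gather*}
b(x)=|\Delta\cap D(x,R_1)\cap\{u<u(x)\}|,\qquad
d(x)=|\Delta\cap(D(x,R_2)\setminus D(x,R_1))|,\\
q_1=e^{-(1-\eta)\eta^2S},\qquad q_2=(S+1)e^{-(1-\eta)^3S}.
\end{gather*}
Call $x$ \emph{good} if $\sup_{D(x,R_2)}u\le e^Su(x)$. Discarding the other points is
a familiar device in Logvinenko-Sereda theorems \cite{Ko,JS}.

\begin{proposition}\label{local}
There is $\eps=\eps(\eta)>0$ such that, if $\rho+1\le\eps S$ and $x$ is good, then
\[
\int_{D(x,R_2)\setminus\Delta}u\ \ge\ \big(e^{-b(x)}-q_1d(x)-q_2\big)\,u(x).
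\]
\end{proposition}

\begin{proof}
Assume $x=0$ and $u(0)=1$. Write $v=\log u$, $b=b(0)$, $d=d(0)$, and let $I$ be the
integral in the statement. Take $\eps_0$ from Lemma \ref{growth} with $M=\eta^{-2}$,
and let $\eps=\eta^2\eps_0$. For $i=1,2$ let $D_i=D(0,R_i)$, $\sigma_i=|D_i|$, and
\[
n_i(t)=|(D_i\setminus\Delta)\cap\{v>-t\}| .
\]
These functions are continuous and nondecreasing, $n_2\ge n_1$, and
$I\ge\int_0^\infty n_2(t)e^{-t}dt$.

Let $T_i$ be the first $t\in[0,(1-\eta)\sigma_i]$ with $n_i(t)\ge t+1$. If there is
none, let $T_i=(1-\eta)\sigma_i$. For $0\le t<T_i$ we have
$|D_i\cap\{v>-t\}|\le t+1+\rho\le t+\eps_0\sigma_i$. Also $v\le S\le M\sigma_i$ on
$D_i$. Lemma \ref{growth} gives $|D_i\cap\{-t<v<0\}|\ge t$ for these $t$, and so
\[
n_1(t)\ge t-b\quad(t<T_1),\qquad n_2(t)\ge t-b-d\quad(t<T_2).
\]
We compare with the function $(t-b)_+$, for which
\[
\int_0^\infty(t-b)_+e^{-t}dt=e^{-b},\qquad
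\int_T^\infty(t-b)_+e^{-t}dt\le(T+1)e^{-T}.
\]
If $n_1(T_1)\ge T_1+1$, this gives $I\ge e^{-b}$ at once. Otherwise
$T_1=(1-\eta)\sigma_1$, so $e^{-T_1}=q_1$. Since
$n_2(t)\ge(t-b)_+-d\,\chi_{[T_1,\infty)}(t)$ for $t<T_2$, we get
\[
I\ge e^{-b}-q_1d+\big(n_2(T_2)-T_2-1\big)e^{-T_2}.
\]
The last term is nonnegative unless $T_2=(1-\eta)\sigma_2$, and in that case it is at
least $-q_2$.
\end{proof}

\subsection{The sieve inequality}
The next lemma is the reason why no constant is lost in passing from discs to the plane.

\begin{lemma}\label{count}
If $\alpha\ge0$ and $\alpha(1+\rho)\le1/2$, then for every $y\in\C$,
\[
\int_{\Delta\cap D(y,R_2)}\big(e^{b(x)}+\alpha d(x)\big)\,dx\le e^\rho-1 .
\]
\end{lemma}

\begin{proof}
Let $X=\Delta\cap D(y,R_2)$ and $Y=\Delta\cap D(y,R)$, so that $|Y|\le\rho$. For
$x\in Y$ put
\begin{gather*}
\beta(x)=|Y\cap\{u<u(x)\}|,\qquad h(x)=|Y\setminus D(x,R_1)|,\\
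g(x)=|(Y\setminus D(x,R_1))\cap\{u<u(x)\}| .
\end{gather*}
The level sets of $u$ are null. Hence $\beta$ is uniformly distributed on $[0,|Y|]$,
and $\int_Ye^\beta=e^{|Y|}-1$. For the same reason, exchanging the two points of a
pair shows that $\int_Yg=\frac12\int_Yh$.

If $x\in X$, then $D(x,R_1)\subset D(y,R)$. Therefore $\beta=b+g$ and
$d\le\rho-|Y|+h$ on $X$. It follows that $e^\beta\ge e^b\chi_X+g$ on $Y$, and
\begin{align*}
\int_X(e^b+\alpha d)
&\le e^{|Y|}-1-\tfrac12\int_Yh+\alpha\rho(\rho-|Y|)+\alpha\int_Yh\\
&\le e^{|Y|}-1+\rho-|Y|\le e^\rho-1 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{sieve}
For each $0<c<1$ there is $\theta_c>0$ such that, for all $p,R>0$,
\[
\Lambda_p(\rho,R)\le\frac{1-e^{-p\rho/2}}{1-e^{-cp\pi R^2/2}}
\qquad\text{whenever }\theta\le\theta_c .
\]
For $c=\min\{1/2,\theta_{1/2}\}$ the inequality holds for all $\rho$.
\end{theorem}

\begin{proof}
We use reduced units, with $\int u=1$ and $\delta=\int_\Delta u$. Choose $\eta<1/2$
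with $(1-\eta)^3>c$, and put $\alpha_i=2e^{2\rho}q_i$. There are $\theta'>0$ and $S_0$,
depending only on $c$, such that $\theta\le\theta'$ and $S\ge S_0$ imply
\[
\rho+1\le\eps S,\qquad \alpha_1(1+\rho)+\alpha_2\le\tfrac12,\qquad
e^{-\eta^2S}\le\tfrac12,\qquad \alpha_2+2e^{-S}\le e^{-cS}.
\]
Assume first that we are in this range. As $b,d\le\rho$, we have
$e^b(q_1d+q_2)\le1/2$. Using $(1-s)^{-1}\le1+2s$ on $[0,1/2]$, we deduce from
Proposition \ref{local} that good points satisfy
\[
u(x)\le\big(e^{b(x)}+\alpha_1d(x)+\alpha_2\big)\int_{D(x,R_2)\setminus\Delta}u .
\]
At all other points, \eqref{mean} with $t=R_1$ gives
$u(x)\le2e^{-S}\int_{D(x,R)}u$. Integrate these bounds over $\Delta$. By Fubini's
theorem and Lemma \ref{count},
\[
\delta\le(e^\rho-1)(1-\delta)+\rho(\alpha_2+2e^{-S}).
\]
Since $\rho e^{-\rho}\le1-e^{-\rho}$, we conclude that
\[
\delta\le1-e^{-\rho}+\rho e^{-\rho}e^{-cS}\le(1-e^{-\rho})(1+e^{-cS})
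\le\frac{1-e^{-\rho}}{1-e^{-cS}} .
\]

Now let $S\le S_0$. The quotient $(1-e^{-S})/(1-e^{-cS})$ has an infimum $1+\tau>1$
on $(0,S_0]$. If $\theta\le\tau/S_0$, then $\rho/(1-e^{-\rho})\le1+\rho\le1+\tau$, and
the claim follows from \eqref{lin}. Thus $\theta_c=\min\{\theta',\tau/S_0\}$ works.

Finally, let $c=\min\{1/2,\theta_{1/2}\}$. If $\theta\le c$, the bound with $1/2$ in
place of $c$ is available and is stronger. If $\theta>c$, the right-hand side exceeds $1$.
\end{proof}

\subsection{An estimate with explicit constants}
The number $\theta_c$ comes from a compactness argument. The following bound is less
precise for large $R$, but it is explicit, and it is smaller than $1$ for large $\beta$
whenever $\rho<\pi R^2$. The averaging in its proof is modeled on Lieb's argument for
Dirichlet eigenvalues \cite{Li83}.

\begin{proposition}\label{tilt}
For all $p,\rho,R$ and all $\beta>0$,
\[
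\Lambda_p(\rho,R)\le\frac{1-e^{-(p/2+\beta)\rho}}{1-e^{-\beta\pi R^2}} .
\]
\end{proposition}

\begin{proof}
In reduced units, let $u_\zeta(z)=u(z)e^{-\beta\pi|z-\zeta|^2}$. The function
$u_\zeta(\cdot/\sqrt{1+\beta})$ belongs to $\U$, so \eqref{FK} gives
$\int_{\Delta\cap D(\zeta,R)}u_\zeta\le(1-e^{-(1+\beta)\rho})\int u_\zeta$.
Integration in $\zeta$ yields
\begin{equation}\label{tiltred}
(1-e^{-\beta S})\int_\Delta u\le1-e^{-(1+\beta)\rho}.
\end{equation}
Return to the original units and rename $p\beta/2$ as $\beta$.
\end{proof}

\section{Optimality for sparse and dense sets}

\subsection{Sparse sets}
Together with Theorem \ref{sieve}, the next result proves \eqref{two}.

\begin{proposition}\label{lower}
One always has $\Lambda_p(\rho,R)\ge\max\{1-e^{-p\rho/2},\theta\}$. For $0<p<2$ there
is $c_p>0$ such that, for $R\ge1$,
\[
\Lambda_p(\rho,R)\ge(1-e^{-p\rho/2})\big(1+c_pR^{-1}e^{-p\pi R^2/2}\big).
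\]
\end{proposition}

\begin{proof}
A disc of area $\rho$ gives $1-e^{-p\rho/2}$. Periodic unions of parallel strips, with
relative density $\theta'<\theta$ and period tending to zero, are eventually admissible
and give $\theta'$ in the limit.

For the second claim, let $B$ be the centered disc of area $\rho$, and let
$\Delta=(B+R)\cup(B-R)$, a disjoint union. If $D$ is any disc of radius $R$, then
$D-R$ and $D+R$ are disjoint. So
$|\Delta\cap D|=|B\cap(D-R)|+|B\cap(D+R)|\le\rho$.

Let $F_\pm=e^{\pm\pi Rz-\pi R^2/2}$ and $a_\pm=|W_0F_\pm|=e^{-\pi|z\mp R|^2/2}$. Let
$m(z)$ be the mean of $|W_0(F_++e^{i\phi}F_-)(z)|^p$ over $\phi\in[0,2\pi]$. By
subharmonicity and Jensen's inequality,
\[
\max\{a_+^p,a_-^p\}\le m\le(a_+^2+a_-^2)^{p/2}\le a_+^p+a_-^p .
\]
On the rectangle $|{\rm Re}\,z|\le1/R$, $|{\rm Im}\,z|\le1$, both $a_\pm$ are comparable
to $e^{-\pi R^2/2}$. As $p<2$, the gap in the last inequality is there
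$\gtrsim e^{-p\pi R^2/2}$. Thus
\[
\int_\Delta m\ge\tfrac4p(1-e^{-p\rho/2}),\qquad
\int_\C m\le\tfrac4p\big(1-c_pR^{-1}e^{-p\pi R^2/2}\big).
\]
It remains to observe that $\int_\Delta m\le\delta_p(\Delta)\int_\C m$.
\end{proof}

\subsection{The whole range of densities}\label{example}
For dense sets, one does better by placing the complement of $\Delta$ around multiple
zeros. From now on,
\[
N:=\Big\lfloor\frac{3\sqrt3}2R^2\Big\rfloor .
\]
Let $\gamma\le1/64$ and $s=4\sqrt\gamma R\le R/2$. Let $L$ be a hexagonal lattice with
covering radius $R+s/2$, and let $E=\bigcup_{\lambda\in L}D(\lambda,s)$. The
intersection of $E$ with any disc of radius $R$ contains a disc of radius $s/4$, whose
area is $\gamma\pi R^2$. So $\rho(\C\setminus E,R)\le\rho$.

A cell of $L$ has area $A=\frac{3\sqrt3}2(R+s/2)^2>N$. For the Weierstrass function
$\sigma_L$ of a hexagonal lattice, $|\sigma_L(z)|e^{-\pi|z|^2/(2A)}$ is periodic. Hence
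$F=\sigma_L^N$ satisfies $W_0F\in L^p$ and vanishes to order $N$ on $L$. After
translating $\lambda\in L$ to the origin, the circular means of $|F/z^N|^p$ increase
with the radius, whence
\[
\int_{D(\lambda,s)}|W_0F|^p\le(2s/R)^{2+pN}e^{p\pi R^2/8}
\int_{D(\lambda,R/2)}|W_0F|^p .
\]
The discs on the right are disjoint, so
\begin{equation}\label{holes}
1-\Lambda_p(\rho,R)\le(64\gamma)^{1+pN/2}e^{p\pi R^2/8}.
\end{equation}

\begin{theorem}\label{whole}
For all $R>0$ and $0<\rho<\pi R^2$, with constants depending only on $p$,
\[
\log\frac1{1-\Lambda_p(\rho,R)}\asymp(1+R^2)\log\frac1\gamma .
\]
\end{theorem}

For $\theta\ge1/2$ and $p,R\ge1$, the upper estimate also follows from \cite{JS}.

\begin{proof}
Denote the left-hand side by $\Xi$, and let $\gamma_0=(64e^{\pi/4})^{-2}$. Proposition
\ref{lower} gives $\Xi\ge\max\{p\rho/2,\log(1/\gamma)\}$. This proves the lower
estimate if $R\le1$ or $\gamma\ge\gamma_0$. In the remaining case $N\ge R^2$, and
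\eqref{holes} gives $1-\Lambda_p\le\gamma^{pR^2/4}$.

For the upper estimate we use reduced units, and note that $\theta\le\log(1/\gamma)$.
If $\theta(1+S)\le1/2$, then \eqref{lin} gives $\Lambda_p\le\theta(1+S)$, so
$\Xi\le2\theta(1+S)$. If $\theta\le1/2\le\theta(1+S)$, take $\beta=(\rho+1)/(S-\rho)$
in \eqref{tiltred}. This gives $1-\Lambda_p\ge(1-e^{-1})e^{-\theta(1+S)/\gamma}$, so
$\Xi\le3\theta(1+S)$.

For $\theta\ge1/2$ we insert a bounded weight, as in Uchiyama's lemma. With
$E=\C\setminus\Delta$, put
\[
\omega=\int_\C\frac{\chi_{E\cap D(\zeta,R)}}{|E\cap D(\zeta,R)|}\,d\zeta .
\]
Then $0\le\omega\le\chi_E/\gamma$, and $S\le\int_{D(z,2R)}\omega\le9S$ for all $z$.
Write $\tau=|z|^2/(4R^2)$, and let $G=(\tau-1-\log\tau)/(4\pi)$ for $\tau<1$ and $G=0$
elsewhere. Then $\nabla^2G=\chi_{D(0,2R)}/(4S)-\delta_0$, with $\delta_0$ the Dirac
mass, and $0\le4\pi G\le\log(1/\gamma)+\log^+(\gamma/\tau)$. Therefore
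$\phi=32\pi\,G*\omega$ satisfies
\[
\nabla^2\phi\ge8\pi-32\pi\omega,\qquad 0\le\phi\le72S\log(1/\gamma)+32S .
\]
These relations persist if $\phi$ and $\omega$ are mollified. For the mollified
functions we have, in the sense of distributions,
\[
\nabla^2(ue^\phi)\ge(\nabla^2\phi-4\pi)ue^\phi\ge4\pi(1-8\omega)ue^\phi .
\]
Testing against dilates of a cutoff function gives
$\int ue^\phi\le8\int\omega ue^\phi$. Removing the mollification, we find
$1\le8\gamma^{-1-72S}e^{32S}\int_Eu$. As $\gamma\le1/2$, this proves
$\Xi\le C(1+S)\log(1/\gamma)$.
\end{proof}

\subsection{Recovery of STFT measurements}
Say that $\Delta$ \emph{allows recovery} if, for every $f\in M^1$ and every
$\mathcal N\in L^1(\C)$ vanishing outside $\Delta$, the only minimizer of
$g\mapsto\|V_{h_0}f+\mathcal N-V_{h_0}g\|_1$ on $M^1$ is $f$. From \eqref{AS} one
obtains this only for densities below $1/2$, and from \eqref{lin} only for densities
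below $1$. Proposition \ref{tilt} with $\beta=1/8$ already covers $\rho(\Delta,3)\le1$.
For large $R$ we can locate the threshold.

\begin{corollary}
Let $0<c<1$, and let $R$ be large enough in terms of $c$. Every set with
\[
\rho(\Delta,R)<2\log2-2e^{-c\pi R^2/2}
\]
allows recovery. On the other hand, for an absolute constant $c'>0$, some set with
$\rho(\Delta,R)\le2\log2-c'R^{-1}e^{-\pi R^2/2}$ does not.
\end{corollary}

\begin{proof}
In the first case $\delta_1(\Delta)<1/2$ by Theorem \ref{sieve}. As in \cite{DL}, any
$H=V_{h_0}(f-g)\ne0$ then satisfies
$\|\mathcal N+H\|_1\ge\|\mathcal N\|_1-\|H\chi_\Delta\|_1+\|H\chi_{\C\setminus\Delta}\|_1
>\|\mathcal N\|_1$. In the second case, Proposition \ref{lower} supplies $\Delta$ and
$f$ such that $\Delta$ carries more than half of $\|V_{h_0}f\|_1$. For
$\mathcal N=-\chi_\Delta V_{h_0}f$, the choice $g=0$ is then better than $g=f$.
\end{proof}

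\section{Extensions to Hermite windows}

\subsection{Large discs}
Let $\Phi_{r,p}(\rho)=\sup\{\delta_{r,p}(\Delta):|\Delta|\le\rho\}$ be the Faber-Krahn
constant of the window $h_r$. For every $r$ it is the limit of the sieve constant,
uniformly in $\rho$.

\begin{theorem}\label{transfer}
For $r\ge0$ and $1\le p<\infty$ there is $C=C(r,p)$ such that, for $R\ge1$,
\[
\Phi_{r,p}(\rho)\le\Lambda_{r,p}(\rho,R)\le(1+C/R)\,\Phi_{r,p}(\rho).
\]
\end{theorem}

For $1\le p\le2$, Lieb's inequality $\|V_gf\|_p^p\ge\frac2p\|f\|_2^p\|g\|_2^p$
\cite{Li90} implies $\Phi_{r,p}(\rho)\le p\rho/2$. So for large $R$ the theorem
improves \eqref{AS} for every Hermite window and every $p<2$, asymptotically by a
factor of at least $2$ when $p=1$.

\begin{proof}
Only the upper bound needs proof. Write $\Phi=\Phi_{r,p}(\rho)$, and let $H=V_{h_r}f$
with $\|H\|_p=1$. Fix $\phi\in C_c^1(D(0,1))$ with $\|\phi\|_p=1$, and set
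\[
\phi_\zeta(z)=R^{-2/p}\phi((z-\zeta)/R),\qquad H_\zeta=P(\phi_\zeta H),\qquad
Q_\zeta=H_\zeta-\phi_\zeta H .
\]
Then $Q_\zeta(z)=\int K(z,w)(\phi_\zeta(w)-\phi_\zeta(z))H(w)\,dw$. With
$\kappa(z)=|z||K(z,0)|$, Minkowski's inequality and \eqref{kernel} give
$\|Q_\zeta(z)\|_{L^p(d\zeta)}\le CR^{-1}(\kappa*|H|)(z)$.

Each unit disc meets $\Delta$ in measure at most $\min\{\rho,\pi\}$, so
$\kappa*\chi_\Delta\le C\min\{\rho,1\}\le C\Phi$. The last inequality follows by
testing $f=h_r$ on a centered disc. Let $\|\cdot\|$ be the norm of $L^p(dz\,d\zeta)$.
H\"older's inequality now gives $\|Q_\zeta\|\le C/R$ and
$\|Q_\zeta\chi_\Delta\|\le C\Phi^{1/p}/R$. Since $H_\zeta\in V_{h_r}(M^p)$,
\[
\|H\chi_\Delta\|_p=\|\phi_\zeta H\chi_\Delta\|
\le\|H_\zeta\chi_{\Delta\cap D(\zeta,R)}\|+\|Q_\zeta\chi_\Delta\|
\le\Phi^{1/p}(1+C/R).\qedhere
\]
\end{proof}

\subsection{The exact exponent for dense sets}
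We now determine the best exponent in the sampling inequality of \cite{JS}.

\begin{theorem}\label{hex}
Suppose that $r=0$, or that $N\ge\max\{2r,r+3\}$. Then, for $0<\rho<\pi R^2$ and with
constants depending only on $r,p,R$,
\[
1-\Lambda_{r,p}(\rho,R)\asymp\gamma^{\,1+p(N-r)/2}.
\]
\end{theorem}

The geometric input is Kershner's theorem \cite{Ke}: if closed discs of radius $R$
centered at the points of a discrete set $Z$ cover the plane, then
\begin{equation}\label{kershner}
\liminf_{t\to\infty}\frac{\#(Z\cap D(0,t))}{\pi t^2}\ge\frac2{3\sqrt3R^2}.
\end{equation}
It was applied to sampling sequences in Fock spaces in \cite{SZ}.

We also need two properties of $U=(\partial-\pi\bar z)^rF$. First, the commutation
rule $[\bar\partial,\partial-\pi\bar z]=-\pi$ gives
\begin{equation}\label{pde}
\partial\bar\partial U=\pi\bar z\,\bar\partial U-\pi rU .
\end{equation}
Second, $(\partial-\pi\bar z)^rz^j$ has angular frequency $j-r$ and vanishes to order
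exactly $|j-r|$ at $0$. By translation, the following holds at any point when
$N\ge2r$. If $F$ vanishes to order at least $N$, then $U$ vanishes to order at least
$N-r$. If $F$ vanishes to order at most $N$, then $U$ vanishes to order at most $N-r$.

\begin{lemma}\label{sub}
Let $F_n\to F$ locally uniformly, and let $U_n,U$ be associated with $F_n,F$ as above.
Let $k\ge1$ if $r=0$, and $k\ge3$ if $r\ge1$. If $U$ vanishes to order at most $k$ at
each point of a compact set $Q$, then, along a subsequence,
\[
|Q\cap\{|U_n|<t\}|\le Ct^{2/k},\qquad t>0,
\]
with $C$ independent of $n$ and $t$.
\end{lemma}

\begin{proof}
It suffices to work with small $t$ and near a zero $z_0\in Q$ of $U$. If $r=0$,
Hurwitz's theorem gives $|U_n(z)|\gtrsim{\rm dist}(z,Z_n)^k$ near $z_0$, with
$\#Z_n\le k$, and we are done.

For $r\ge1$ we use the similarity principle of Carleman, Bers and Vekua. By
\eqref{pde}, the vector $X_n=(U_n,\partial U_n,\partial\overline{U_n})$ satisfies
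$|\bar\partial X_n|\le C|X_n|$ near $z_0$. Thus $\bar\partial X_n=A_nX_n$ with uniformly
bounded matrices $A_n$. On a small disc $B$ about $z_0$, a Neumann series solves
$G_n=I+\frac1{\pi z}*(\chi_BA_nG_n)$ with $\|G_n-I\|_\infty\le1/2$. Then
$\bar\partial G_n=A_nG_n$, so $H_n=G_n^{-1}X_n$ is holomorphic in $B$, and
$|H_n|\asymp|X_n|$.

A subsequence of $H_n$ converges to a holomorphic vector whose modulus is comparable
to $|U|+|\nabla U|$. It therefore vanishes at $z_0$ to some order $j\le k-1$. After a
unitary change of coordinates in $\C^3$, each of its components has order exactly $j$.
By Hurwitz's theorem, near $z_0$ each component of $H_n$ is comparable in modulus to a
monic polynomial of degree $j$. Let $Z_n$ consist of $z_0$ and the zeros of these three
polynomials. For $z$ close to $z_0$ put $\nu=\nu(z)={\rm dist}(z,Z_n)\le1$. Uniformly
for large $n$,
\[
|X_n|\asymp|X_n(z)|\gtrsim\nu^{k-1}\quad\text{on }D(z,\nu/2).
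\]
Differentiate \eqref{pde} and apply the interior gradient estimate. This bounds the
second derivatives of $U_n$ on $D(z,\nu/4)$ by $C|X_n(z)|/\nu$.

Suppose that $|U_n(z)|<t$ and $\nu\ge C_1t^{1/k}$, with $C_1$ large. Then
$|U_n(z)|\le|X_n(z)|/2$, so $|\nabla U_n(z)|\asymp|X_n(z)|$. Consequently some real
partial derivative of ${\rm Re}\,U_n$ or ${\rm Im}\,U_n$ has modulus
$\gtrsim\nu^{k-1}$ throughout $D(z,c_1\nu)$, for a small constant $c_1$. By Fubini's
theorem, $\{|U_n|<t\}$ meets this disc in measure $O(t\nu^{2-k})$. As $\#Z_n\le3k$,
boundedly many such discs cover the points of $\{|U_n|<t\}$ for which $\nu$ lies in a
given dyadic interval. Since $k\ge3$, the sum over dyadic $\nu\ge C_1t^{1/k}$ is
$O(t^{2/k})$. The set $\{\nu<C_1t^{1/k}\}$ also has measure $O(t^{2/k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hex}]
Put $k=N-r$. For the upper estimate we may assume that $\gamma$ is small, and use $F$,
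$L$ and $E$ from Section \ref{example}. By Cauchy's estimates and \eqref{mean},
\[
|W_rF(z)|^p\le C|z-\lambda|^{pk}\int_{D(\lambda,3)}|W_0F|^p,
\qquad\lambda\in L,\ |z-\lambda|\le1 .
\]
Summing over $\lambda$ gives
$\int_E|W_rF|^p\le Cs^{2+pk}\|W_0F\|_p^p\le C\gamma^{1+pk/2}\|W_rF\|_p^p$.

Suppose that the lower estimate fails. Then there are sets $E_n$ meeting every disc of
radius $R$ in measure at least $\gamma_n\pi R^2$, and integrable
$u_n=|W_0F_n|^p\not\equiv0$, such that
\[
g_n:=u_n+n\gamma_n^{-1-pk/2}\chi_{E_n}|W_rF_n|^p
\quad\text{satisfies}\quad\int g_n\le2\int u_n .
\]
Integration in $\zeta$ shows that
$\int g_n(z)e^{-|z-\zeta|}dz\le4\int_{D(\zeta,1)}u_n$ for some $\zeta$. After
translating and normalizing, we have
\begin{equation}\label{norm}
\int_{D(0,1)}u_n=1,\qquad\int g_n(z)e^{-|z|}dz\le4 .
\end{equation}
By \eqref{mean}, $u_n(z)\le Ce^{|z|}$. So a subsequence of $F_n$ converges locally
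uniformly to some $F\not\equiv0$ with $\log|F(z)|\le\pi|z|^2/2+|z|/p+C$.

By Jensen's formula, the zeros of $F$, counted with multiplicity, have lower density at
most $1$. Since $N+1>\frac{3\sqrt3}2R^2$, the zeros of multiplicity greater than $N$
cannot satisfy \eqref{kershner}. Hence some closed disc $Q$ of radius $R$ contains none
of them, and $U$ vanishes to order at most $k$ on $Q$.

By Lemma \ref{sub}, along a subsequence, $|U_n|\ge c_2\gamma_n^{k/2}$ on at least half
of $E_n\cap Q$, for some $c_2>0$. If $k=0$, this follows from uniform convergence
instead. Therefore $\int_{E_n\cap Q}|W_rF_n|^p\gtrsim\gamma_n^{1+pk/2}$. This makes the
second integral in \eqref{norm} $\gtrsim n$, a contradiction.
\end{proof}

\section{Further questions}

Our results are asymptotically sharp, but they do not give the exact value of
$\Lambda_{r,p}(\rho,R)$ at fixed parameters. The following questions remain open.

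\begin{enumerate}
\item Does Theorem \ref{sieve} hold at the endpoint $c=1$, with some $\theta_1>0$? By
\eqref{holes}, a restriction on $\theta$ is necessary. Good numerical values of
$\theta_c$ would also be useful.
\item Is $\Lambda_p(\rho,R)\le1-\gamma^{1+p\pi R^2/2}$ for all parameters? This has the
form of the Faber-Krahn inequality on the sphere \cite{Fr,KNOT}, and it is consistent
with \eqref{two} and \eqref{others}.
\item What is $\Phi_{r,p}$ for $r\ge1$, and is the error in Theorem \ref{transfer}
exponentially small?
\item What is the exponent in Theorem \ref{hex} when $r\ge1$ and $N<\max\{2r,r+3\}$?
\end{enumerate}

\end{document}
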